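\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{division}[theorem]{}

\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\HP}{\mathbf{H}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cov}{\mathsf{Cov}}

\title{Uniform interpolation for Heyting pretoposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the first-order intuitionistic theories over which Pitts' uniform interpolation theorem holds. First we introduce \emph{bounded novelty}, a finiteness condition that limits how often a new element can appear along a chain in a Kripke model. We prove that quantifiers over predicates can be eliminated over a theory if and only if all its sorts have bounded novelty, and that one test formula for each sort decides the matter. We then deduce that every Heyting functor between finitely presented theories of this kind has both adjoints on subobjects. Finally, we settle a problem raised by Ye about the Heyting pretoposes generated by finite pretoposes: second-order quantifiers can be eliminated exactly when the category of models has no non-identity idempotent. In particular, elimination fails for the theory of sets with at most two elements.
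\end{abstract}

\tableofcontents

\section*{Introduction}

This paper asks how much of Pitts' theorem survives in first-order logic. Pitts \cite{Pit92} proved that, for every variable $p$, a formula $\varphi$ of intuitionistic propositional logic has a strongest $p$-free consequence $\exists p\,\varphi$ and a weakest $p$-free premise $\forall p\,\varphi$. These \emph{uniform interpolants} behave like second-order quantifiers, and they give an interpretation of second-order propositional logic in its quantifier-free part. In algebraic terms, homomorphisms between finitely presented Heyting algebras have both adjoints. Semantic proofs were found by Visser \cite{Vis96} and by Ghilardi and Zawadowski \cite{GZ95a}, who represent these algebras as sheaves on finite Kripke frames.

Nothing of the kind holds for predicate logic in general, even classically \cite{Hen63}: over an infinite domain, a second-order quantifier can say more than any first-order formula. Ye \cite{Ye24} proposed to remove this obstruction by restricting to Heyting pretoposes built from \emph{finite} pretoposes, that is, from coherent theories with finitely many models, all of them finite. He extends the representation of Ghilardi and Zawadowski to this class, and states the expectation that higher quantifiers can be eliminated in it. He does not make this a formal conjecture. Its basic instance is Pitts' theorem for predicate variables, and as far as we know this has remained open.

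We solve the problem for all first-order theories, with any number of sorts, symbols and axioms. The relevant bound is not on the size of the domain. It is on the number of times one can move forward in a Kripke model and find an element different from all those found before. We call this \emph{bounded novelty} (Definition \ref{def:novelty}); it is expressed by a sentence in the language of equality. Our main result (Theorem \ref{thm:main}) is that a theory has uniform interpolants if and only if each of its sorts has bounded novelty. In that case the interpolants are computable. Otherwise the formula
\[ \big(\forall x\,(Q(x)\vee(Q(x)\to p))\to p\big)\to p, \]
with $Q$ a new predicate on an offending sort, has no weakest $p$-free premise. For Ye's class the answer is therefore negative in general, and positive exactly when the finite category of models has no non-identity idempotent (Theorem \ref{thm:finite}).

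The delicate point is that equality is not decidable. This has two effects.
\begin{itemize}
\item Elements can appear and later be identified with old ones, indefinitely, while the domain stays small. A second-order quantifier can say that this process terminates, and a first-order formula cannot.
\item The semantic proofs of Pitts' theorem require that formulas describe a node up to bounded bisimulation. Here they must in particular recognize that a tuple lists the \emph{whole} current domain, which is not a persistent property and in general cannot be detected at all.
\end{itemize}
Bounded novelty removes both difficulties; the second is dealt with in Lemma \ref{lem:exhaust}. With that lemma in hand we can adapt Visser's amalgamation argument to varying domains (Theorem \ref{thm:amalg}). The negative half follows the pattern of the counterexample for $\mathbf{S4}$ in \cite{GZ95b} and of the criterion of Kowalski and Metcalfe \cite{KM19}.

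In Section \ref{sec:pretop} we translate these results into the language of Heyting pretoposes, and show that one can also quantify over sorts: every Heyting functor between finitely presented theories of bounded novelty has both adjoints on subobjects (Theorem \ref{thm:functors}). We make no claim about quantifiers of order three or more. The last section gives examples on both sides of the dichotomy.

\section{Prerequisites}

\subsection{Theories and Kripke models}

\begin{division}[Syntax]
Signatures are many-sorted and relational, with equality on every sort. Function symbols are represented by their graphs, nullary relation symbols are allowed, and sorts may be empty. A \emph{theory} $S$ is a signature together with a set of sentences. A relation symbol on the sorts of $S$ is \emph{fresh} if it is not in the signature of $S$. Formulas may contain fresh symbols. The logic is always intuitionistic.
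\end{division}

\begin{division}[Semantics]
A \emph{Kripke model} $M$ consists of a preorder $W$ and a functor from $W$ to the category of structures and homomorphisms. We write $M_{wv}\colon M_w\to M_v$ for the transition associated with $w\le v$. It need not be injective or surjective. An element and its images at later nodes are denoted by the same letter when no confusion can arise. Atomic formulas, $\wedge$, $\vee$ and $\exists$ are evaluated at the current node, while $\to$ and $\forall$ range over all later nodes. Forcing is persistent. We say that $w$ \emph{refutes} a formula if it does not force it.

We write $\varphi\vdash_S\psi$ if, in every Kripke model of $S$, every node and tuple forcing $\varphi$ also force $\psi$. By the completeness theorem this is derivability from $S$; see \cite[Ch.~2]{TvD88}, and \cite[Ch.~6]{MR77} for possibly empty sorts. It is preserved when a formula is substituted for a fresh symbol.
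\end{division}

\begin{division}[Bounded maps and unravelling]\label{div:unravel}
A monotone map $\pi\colon W'\to W$ is \emph{bounded} if, whenever $\pi(c)\le v$, there is $c'\ge c$ with $\pi(c')=v$. A node $c$ of the pulled back model $\pi^*M$ then forces the same formulas as $\pi(c)$, by induction on formulas. For example, the \emph{unravelling} of $M$ at $w$ is the tree of finite chains $w=v_0\le\dots\le v_s$, with repetitions allowed, ordered by extension. The map that takes the last term of a chain is bounded.
\end{division}

\begin{division}[Compactness]\label{div:compact}
Kripke models are the models of a classical first-order theory, in which the forcing relation of each formula is definable. Hence the compactness theorem applies to them, and every Kripke model has an $\omega$-saturated elementary extension.
\end{division}

\subsection{Pitts quantifiers}

\begin{definition}[Pitts quantifiers]
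Let $\varphi(\bar z)$ be a formula and $P$ a fresh symbol. We say that $P$-free formulas $\exists P\,\varphi$ and $\forall P\,\varphi$, with free variables among $\bar z$, are the \emph{existential} and the \emph{universal Pitts quantifier} of $\varphi$ over $S$ if, respectively,
\[ \varphi\vdash_S\psi\iff\exists P\,\varphi\vdash_S\psi, \qquad\qquad \psi\vdash_S\varphi\iff\psi\vdash_S\forall P\,\varphi \]
for every $P$-free formula $\psi$. Here $\psi$ may contain other fresh symbols and further free variables.
\end{definition}

\subsection{Heyting pretoposes}

\begin{division}[The Heyting pretopos of a theory]
We write $\HP(S)$ for the Heyting pretopos presented by $S$, and use the following standard facts \cite{MR77,Pit89}.
\begin{itemize}
\item Heyting functors $\HP(S)\to\mathcal H$ correspond, up to isomorphism, to models of $S$ in $\mathcal H$.
\item The subobjects of a finite product of sorts are the formulas in the signature of $S$, ordered by $\vdash_S$.
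\item Every object is a quotient of a subobject of a finite sum of finite products of sorts.
\item Every small Heyting pretopos is presented by a theory whose sorts are its objects.
\end{itemize}
If $T$ is coherent, then $\HP(T)$ is the free Heyting pretopos on the classifying pretopos of $T$. We write $\HP(S)[\bar P]$ for the result of adding fresh symbols $\bar P$ and no axioms. A Heyting functor $I$ \emph{has left (right) adjoints on subobjects} if every map $I\colon\Sub(A)\to\Sub(IA)$ has a left (right) adjoint.
\end{division}

\begin{lemma}[Reduction to products of sorts]\label{lem:reduce}
Let $I\colon\HP(S)\to\mathcal H$ be a Heyting functor. If $I\colon\Sub(A)\to\Sub(IA)$ has a left adjoint whenever $A$ is a finite product of sorts, then it has one for every $A$. The same holds for having a right adjoint, and for reflecting the order.
\end{lemma}

\begin{proof}
Each property passes to finite sums componentwise. Suppose it holds at $A$, and write $\exists_I$ and $\forall_I$ for the adjoints there. At a subobject $A'$ of $A$, the adjoints send $\varphi$ to $\exists_I\varphi$ and to $A'\wedge\forall_I(IA'\Rightarrow\varphi)$, and the order is clearly reflected. At a quotient $e\colon A\twoheadrightarrow A'$, pullback along $e$ and along $Ie$ reflects the order. Hence order reflection passes to $A'$, and the adjoints at $A'$ are $\exists_e\,\exists_I\,(Ie)^*$ and $\forall_e\,\forall_I\,(Ie)^*$.
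\end{proof}

\section{Bounded novelty}\label{sec:novelty}

In this section and the next we fix a finite set $\mathcal U$ of sorts, and treat their disjoint union as a single domain $D(w)$. Thus lists of variables carry sorts in $\mathcal U$, and maps between domains preserve sorts. A quantifier over the domain abbreviates a finite conjunction or disjunction over $\mathcal U$, and an equation between different sorts is $\bot$. We write $y\in\bar x$ for $\bigvee_i y=x_i$.

\subsection{Novel sequences}

\begin{definition}[Bounded novelty]\label{def:novelty}
Let $\bar a$ be a tuple in $D(w)$. A \emph{novel sequence} of length $r$ over $(w,\bar a)$ is a chain $w\le w_1\le\dots\le w_r$ with elements $b_i\in D(w_i)$ such that, at $w_i$, the element $b_i$ is different from every entry of $\bar a,b_1,\dots,b_{i-1}$. Define formulas
\[ \nu_0(\bar x)=\bot,\qquad \nu_{r+1}(\bar x)=\forall y\,\big(y\in\bar x\ \vee\ \nu_r(\bar x,y)\big). \]
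By induction, $w$ refutes $\nu_r(\bar a)$ if and only if there is a novel sequence of length $r$ over $(w,\bar a)$. Let $\B_n$ be the sentence $\nu_{n+1}$ of the empty list. It says that novel sequences have length at most $n$. We say that $\mathcal U$ has \emph{bounded novelty} in $S$ if $S$ proves $\B_n$ for some $n$.
\end{definition}

The terms of a given sort in a novel sequence again form a novel sequence. Hence $\mathcal U$ has bounded novelty if and only if each of its sorts does.

\begin{lemma}[Naming lemma]\label{lem:naming}
Let $w_0\le\dots\le w_s$ be a chain in a model of $\B_n$. List the elements of $D(w_0)$, then those of $D(w_1)$ outside the image of $D(w_0)$, and so on. At most $n$ elements are listed, and every element of $D(w_i)$ is the image of one listed by stage $i$. In particular, all domains have at most $n$ elements.
\end{lemma}

\begin{proof}
The list is a novel sequence. The second claim follows by induction on $i$.
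\end{proof}

For fresh unary predicates $C_1,\dots,C_n$ on the domain, let $\Cov_n$ say that each $C_i$ has at most one element and that $\forall x\bigvee_iC_i(x)$.

\begin{proposition}[Bounded novelty as a covering property]\label{prop:cover}
The theory $S$ proves $\B_n$ if and only if $S+\Cov_n$ is conservative over $S$.
\end{proposition}

\begin{proof}
In a model of $\Cov_n$, two terms of a novel sequence cannot lie in the same $C_i$, since the later one would then equal the image of the earlier one. So $\Cov_n$ proves $\B_n$, which gives one direction.

Conversely, suppose that $S$ proves $\B_n$, and unravel a model of $S$ at any node. Going up the tree, number the elements as they appear. By Lemma \ref{lem:naming}, at most $n$ numbers are used below any node. Let $C_i$ hold of the image of the element numbered $i$, at the nodes where this number has been assigned. The result is a model of $S+\Cov_n$, and by \ref{div:unravel} its root forces the same formulas of $S$ as the original node.
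\end{proof}

\begin{remark}[A comparison with the literature]
The formulas $\nu_r$ resemble the inductive definition of Noetherian sets in \cite{CS10}, with a fixed bound on the induction. The difference is that $\nu_r$ asks the \emph{last} element to repeat an earlier one. If one only asks for some repetition in the list, the resulting sentence just bounds the size of the domain, and this is too weak for our purposes (Example \ref{ex:two}).
\end{remark}

\subsection{Recognizing the whole domain}

In a model of $\B_n$, let $\ell(w,\bar a)\le n$ be the greatest length of a novel sequence over $(w,\bar a)$. Thus $w\Vdash\nu_r(\bar a)$ if and only if $\ell(w,\bar a)<r$. Put
\[ \varepsilon_r(\bar x)=\exists y\,\big(y\in\bar x\to\nu_r(\bar x)\big). \]

\begin{lemma}[Exhaustion lemma]\label{lem:exhaust}
Let $\bar a$ be a tuple at a node $w$ of a model of $\B_n$, and let $r=\ell(w,\bar a)$. Then every element of $D(w)$ occurs in $\bar a$ if and only if $w$ refutes $\varepsilon_r(\bar a)$. Hence this property is determined by which of the formulas $\nu_j(\bar a)$ and $\varepsilon_j(\bar a)$, for $j\le n$, are forced at $w$.
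\end{lemma}

\begin{proof}
The node $w$ refutes $\nu_r(\bar a)$. If every $b\in D(w)$ occurs in $\bar a$, then $w$ refutes every instance of $b\in\bar a\to\nu_r(\bar a)$, and so it refutes $\varepsilon_r(\bar a)$.

Now let $b\in D(w)$ be an element that does not occur in $\bar a$, and let $v\ge w$ force $b\in\bar a$. From $v$ onwards, $b$ equals an entry of $\bar a$. So every novel sequence over $(v,\bar a)$ can be prefixed with $b$, at $w$, to give a novel sequence over $(w,\bar a)$. Hence $\ell(v,\bar a)<r$, that is, $v\Vdash\nu_r(\bar a)$. This shows that $b$ witnesses $\varepsilon_r(\bar a)$ at $w$.
\end{proof}

\begin{remark}[The hypothesis is needed]
Consider the infinite chain of sets $\{0\}\to\{0,1\}\to\{0\}\to\{0,1\}\to\cdots$, where every transition is constant with value $0$. The models generated by the first and third nodes are isomorphic. By persistence, the first two nodes therefore force the same formulas with parameter $0$. This parameter exhausts the first domain but not the second.
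\end{remark}

\subsection{Neutral and strict transitions}

\begin{division}\label{div:neutral}
Let $L$ be a finite signature on the sorts $\mathcal U$. Let $X$ be a finite set of $L$-formulas that is closed under subformulas and contains $x=x$, $x=y$ and $R(x_1,\dots,x_a)$, for all sorts and all $R\in L$. For a node $k$ of a Kripke model, let $k^X$ be the structure on $D(k)$ that has one relation for each $\psi\in X$, interpreted by forcing. By persistence, transitions are homomorphisms of these structures.

We call $k\le h$ \emph{neutral} if the transition is an isomorphism $k^X\to h^X$, and \emph{strict} otherwise. Put $H=\sum_{\psi\in X}n^{|\psi|}$, where $|\psi|$ is the number of free variables of $\psi$.
\end{division}

\begin{lemma}[Rank]\label{lem:rank}
In a model of $\B_n$, every chain has at most $H$ strict steps. Let $\rho(k)\le H$ be the greatest number of strict steps in a chain starting at $k$. If $k\le h$, then $\rho(h)\le\rho(k)$, and the inequality is strict when $k\le h$ is strict.
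\end{lemma}

\begin{proof}
List the elements along a chain $k_0\le\dots\le k_s$ as in Lemma \ref{lem:naming}. Let $F_i$ be the set of pairs $(\psi,\bar a)$, where $\psi\in X$, $\bar a$ is a tuple of elements listed by stage $i$, and $k_i\Vdash\psi(\bar a)$. The sets $F_i$ increase and have at most $H$ members.

If $F_i=F_{i+1}$, then the formulas $x=x$ show that nothing is listed at stage $i+1$, so the transition is surjective. It also reflects every formula of $X$, including equality, so it is neutral. This proves the first claim. For the second, put $k$ in front of a chain starting at $h$.
\end{proof}

\begin{proposition}[Decidability]\label{prop:decide}
For formulas $\theta,\theta'$ on the sorts $\mathcal U$, it is decidable whether $\theta\vdash_{\B_n}\theta'$.
\end{proposition}

\begin{proof}
Choose $X$ containing $\theta$ and $\theta'$, and suppose that a node $k$ of a model of $\B_n$ is a counterexample. For each instance of an implication or universal formula of $X$ that $k$ refutes, there is a node $h\ge k$ witnessing the refutation. If $k\le h$ is neutral, then $k$ itself is a witness. Otherwise, select $h$ as a child of $k$, and repeat the process at $h$.

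This produces a tree of depth and branching at most $H$, with domains of size at most $n$. By induction on formulas, its nodes force the same instances of formulas of $X$ as in the original model. It satisfies $\B_n$, because its novel sequences come from the original model. So it suffices to search a computable finite list of models.
\end{proof}

\section{Existence of Pitts quantifiers}

Fix a formula $\varphi(\bar z)$ on the sorts $\mathcal U$, a fresh symbol $P$ and a number $n$. Let $L_0$ be the finite set of symbols of $\varphi$ other than $P$. We may assume that $P$ occurs in $\varphi$. Choose $X\ni\varphi$ as in \ref{div:neutral}, for the signature $L_0\cup\{P\}$, and let $H$ be the corresponding bound. All models in this section satisfy $\B_n$.

\subsection{Types and bisimulations}

\begin{definition}[Layered bisimulation]
Let $K$ and $M$ be models whose signatures contain $L_0$. We define sets $Z_j$ of triples $(k,m,u)$, where $k$ is a node of $K$, $m$ is a node of $M$, and $u\colon D(k)\to D(m)$ is an isomorphism of $L_0$-structures. Every such triple is in $Z_0$. A triple is in $Z_{j+1}$ if the following two conditions hold.
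\begin{itemize}
\item For every $h\ge k$ there is $(h,m^+,v)\in Z_j$ with $m^+\ge m$ and $v\,K_{kh}=M_{mm^+}\,u$.
\item For every $m^+\ge m$ there is $(h,m^+,v)\in Z_j$ with $h\ge k$ and $v\,K_{kh}=M_{mm^+}\,u$.
\end{itemize}
By induction, $Z_{j+1}\subseteq Z_j$.
\end{definition}

\begin{division}[Types]\label{div:types}
A \emph{context} is a list $\bar y$ of at most $n$ distinct variables. Up to renaming there are finitely many contexts. Given a list $\bar x$ and a sort-preserving map $g$ from the positions of $\bar x$ to those of $\bar y$, write $\bar yg$ for the list $(y_{g(i)})_i$, and similarly for tuples.

We define finite sets $Y_j(\bar y)$ of $L_0$-formulas for all contexts at once. The set $Y_0(\bar y)$ consists of the atomic formulas in $\bar y$, including equations, and the formulas $\nu_r(\bar y)$ and $\varepsilon_r(\bar y)$ for $r\le n$. For $A\subseteq Y_j(\bar y)$, and $\bar x$ and $g$ as above, define the \emph{exclusion formula}
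\[ \ex^j_{g,A}(\bar x)=\forall\bar y\,\Big(\bar x=\bar yg\ \wedge\ \bigwedge A\ \to\ \bigvee\big(Y_j(\bar y)\setminus A\big)\Big). \]
For a context $\bar x$, the set $Y_{j+1}(\bar x)$ consists of $Y_0(\bar x)$ and all the formulas $\ex^j_{g,A}(\bar x)$.

The \emph{$j$-type} of a pair $(w,\bar b)$ is the set of formulas of $Y_j(\bar y)$ that $w$ forces at $\bar b$. Unfolding the definition of forcing gives the following description.
\begin{quote}
$(\ast)$\quad A node $w$ refutes $\ex^j_{g,A}(\bar a)$ if and only if there is a pair $(v,\bar b)$ of $j$-type $A$, with $v\ge w$, such that the image of $\bar a$ at $v$ is $\bar bg$.
\end{quote}
We call $(w,\bar b)$ \emph{marked} if $\bar b$ lists $D(w)$ without repetitions. Every node can be marked, by Lemma \ref{lem:naming}. By Lemma \ref{lem:exhaust}, \emph{a pair with the same $j$-type as a marked pair is itself marked}.
\end{division}

\begin{lemma}[Types determine bisimilarity]\label{lem:types}
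Let $(k,\bar a)$ in $K$ and $(m,\bar a')$ in $M$ be marked pairs with the same $j$-type, and let $u$ send $\bar a$ to $\bar a'$. Then $(k,m,u)\in Z_j$.
\end{lemma}

\begin{proof}
The map $u$ is an $L_0$-isomorphism, because $Y_j$ contains the atomic formulas. This settles the case $j=0$.

Suppose that the $(j+1)$-types agree, and let $h\ge k$. Mark $h$ with a tuple $\bar b$, let $A$ be the $j$-type of $(h,\bar b)$, and write the image of $\bar a$ at $h$ as $\bar bg$. By $(\ast)$, the node $k$ refutes $\ex^j_{g,A}(\bar a)$, so $m$ refutes $\ex^j_{g,A}(\bar a')$. Hence there is a pair $(m^+,\bar b')$ of $j$-type $A$, with $m^+\ge m$, such that the image of $\bar a'$ is $\bar b'g$. This pair is marked. By induction, the bijection $v$ sending $\bar b$ to $\bar b'$ gives $(h,m^+,v)\in Z_j$. Both $v\,K_{kh}$ and $M_{mm^+}\,u$ send $\bar a$ to $\bar b'g$, so they are equal. The other condition is symmetric.
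\end{proof}

\subsection{Amalgamation}

The construction below adapts Visser's argument with witnessing triples \cite{Vis96}. The additional work lies in keeping track of the maps between domains.

\begin{theorem}[Amalgamation]\label{thm:amalg}
Let $K$ be a model in the signature $L_0\cup\{P\}$. Let $M$ be a model in any signature that contains $L_0$ but not $P$, possibly with further sorts. Suppose that $(k_0,m_0,u_0)\in Z_{2H+1}$. Then there are a bounded map $\pi$ to the frame of $M$, an interpretation of $P$ on $\pi^*M$, and a node $c_0$ over $m_0$, such that for every tuple $\bar a$ in $D(k_0)$,
\[ c_0\Vdash\varphi(u_0\bar a)\iff k_0\Vdash\varphi(\bar a). \]
\end{theorem}

\begin{proof}
A \emph{configuration} is a pair of triples $c=\big((k',m',u'),(k,m,u)\big)$ such that
\begin{itemize}
\item $k'\le k$ is neutral, $m'\le m$, and $u\,K_{k'k}=M_{m'm}\,u'$;
\item $(k',m',u')\in Z_{2\rho(k')+1}$ and $(k,m,u)\in Z_{2\rho(k')}$.
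\end{itemize}
Any triple $(h,m^+,v)\in Z_{2\rho(h)+1}$, taken twice, is a configuration, which we denote by $[h,m^+,v]$. Put $c_0=[k_0,m_0,u_0]$ and $\pi(c)=m$.

If $c^+$ is a configuration with second triple $(k^+,m^+,u^+)$, we declare $c\le c^+$ when $m\le m^+$ and the map
\[ (u^+)^{-1}\,M_{mm^+}\,u\colon k^X\longrightarrow(k^+)^X \]
is a homomorphism. This is a preorder, and $\pi$ is monotone. Interpret $P$ at $c$ as the image under $u$ of its interpretation at $k$. This interpretation is persistent by the definition of the order.

\emph{The map $\pi$ is bounded.} Let $m\le m^+$. Since $m'\le m^+$, there is $(h,m^+,v)\in Z_{2\rho(k')}$ with $h\ge k'$ and $v\,K_{k'h}=M_{m'm^+}\,u'$. If $k'\le h$ is neutral, let $c^+=\big((k',m',u'),(h,m^+,v)\big)$. If it is strict, then $2\rho(h)+1\le2\rho(k')$ by Lemma \ref{lem:rank}, and we let $c^+=[h,m^+,v]$. In both cases $c^+$ is a configuration over $m^+$, and
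\[ M_{mm^+}\,u\,K_{k'k}=M_{m'm^+}\,u'=v\,K_{k'h}. \]
Thus $v^{-1}M_{mm^+}u=K_{k'h}\,K_{k'k}^{-1}$. This is a homomorphism $k^X\to h^X$, because $k'\le k$ is neutral. Hence $c\le c^+$.

\emph{Truth is preserved.} We show, by induction on $\psi\in X$ and for all configurations $c$, that
\[ c\Vdash\psi(u\bar a)\iff k\Vdash\psi(\bar a). \]
The atomic case holds by construction. The cases of $\top$, $\bot$, $\wedge$, $\vee$ and $\exists$ are immediate, since $u$ is bijective. Let $\psi$ be $\alpha\to\beta$ or $\forall x\,\alpha$.

Suppose that $k\Vdash\psi(\bar a)$, and let $c\le c^+$. Then $k^+$ forces $\psi$ at the transported tuple. So $k^+$ forces $\beta$ there if it forces $\alpha$, or, in the universal case, it forces every instance of $\alpha$. By induction the same holds at $c^+$. Hence $c\Vdash\psi(u\bar a)$.

Suppose that $k$ refutes $\psi(\bar a)$. Choose $h\ge k$ that forces $\alpha$ and refutes $\beta$, or, in the universal case, refutes an instance of $\alpha$. If $k\le h$ is neutral, the same happens at $k$, and therefore at $c$ by induction. If $k\le h$ is strict, then $\rho(h)<\rho(k)\le\rho(k')$. Since $(k,m,u)\in Z_{2\rho(k')}$, we obtain
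\[ (h,m^+,v)\in Z_{2\rho(k')-1}\subseteq Z_{2\rho(h)+1} \]
with $m^+\ge m$ and $v^{-1}M_{mm^+}u=K_{kh}$. So $c\le[h,m^+,v]$, and by induction this configuration witnesses that $c$ refutes $\psi(u\bar a)$.
\end{proof}

\subsection{Construction of the quantifiers}

\begin{division}[Admissible pairs]
Put $N=2H+1$. Call $(g,A)$ \emph{admissible} if $A\subseteq Y_N(\bar y)$ is the $N$-type of some marked pair, and $g$ is a sort-preserving map from the positions of $\bar z$ to those of $\bar y$. There are finitely many admissible pairs.

We say that $(g,A)$ \emph{allows truth} if some marked pair $(k,\bar a)$ of $N$-type $A$, in some model of $\B_n$, forces $\varphi(\bar ag)$. We say that it \emph{allows failure} if some such pair refutes $\varphi(\bar ag)$. Define
\[ E(\bar z)=\bigwedge_{(g,A)\text{ does not allow truth}}\ex^N_{g,A}(\bar z), \qquad\qquad F(\bar z)=\bigwedge_{(g,A)\text{ allows failure}}\ex^N_{g,A}(\bar z), \]
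where both conjunctions range over admissible pairs.
\end{division}

\begin{theorem}[Existence]\label{thm:exist}
Over every theory $S$ that proves $\B_n$ and for which $P$ is fresh, $E$ is $\exists P\,\varphi$ and $F$ is $\forall P\,\varphi$. These formulas use only equality and the symbols of $\varphi$ other than $P$. They can be computed from $\varphi$, $P$ and $n$.
\end{theorem}

\begin{proof}
We first check that $F\vdash_S\varphi\vdash_SE$. Suppose that a node refutes $\varphi(\bar d)$. Mark it with $\bar a$, write $\bar d=\bar ag$, and let $A$ be the $N$-type. Then $(g,A)$ allows failure, and the node refutes the corresponding conjunct of $F(\bar d)$.

Suppose next that a node forces $\varphi(\bar d)$ and refutes $\ex^N_{g,A}(\bar d)$, with $(g,A)$ admissible. By $(\ast)$ there is a later pair $(k,\bar a)$ of type $A$ at which $\bar d$ becomes $\bar ag$. This pair is marked, and it forces $\varphi(\bar ag)$ by persistence. So $(g,A)$ allows truth, and does not contribute a conjunct to $E$.

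Now let $\psi$ be $P$-free with $\varphi\vdash_S\psi$. Let $m$ be a node of a model $M$ of $S$, from which we discard any interpretation of $P$, and suppose that $m\Vdash E(\bar d)$. Mark $m$ with $\bar b$, write $\bar d=\bar bg$, and let $A$ be the $N$-type. Since $m$ refutes $\ex^N_{g,A}(\bar d)$, the pair $(g,A)$ allows truth. Let $(k,\bar a)$ be a marked pair that shows this.

By Lemma \ref{lem:types} and Theorem \ref{thm:amalg}, there is an expansion of some $\pi^*M$ in which a node $c_0$ over $m$ forces $\varphi(\bar d)$. By \ref{div:unravel}, this is a model of $S$. Hence $c_0$ forces $\psi$ at $\bar d$, for any values of the remaining variables. Since $\psi$ is $P$-free, so does $m$. Thus $E\vdash_S\psi$.

Finally, let $\psi$ be $P$-free with $\psi\vdash_S\varphi$, and suppose that a node of a model of $S$ forces $\psi$ but refutes $F$. By $(\ast)$, some later marked pair $(m,\bar b)$ has a type $A$ such that the tuple interpreting $\bar z$ becomes $\bar bg$ and $(g,A)$ allows failure. Amalgamation gives a model of $S$ with a node over $m$ that refutes $\varphi(\bar bg)$. This node forces $\psi$, which is a contradiction. Thus $\psi\vdash_SF$.

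Admissibility, allowing truth and allowing failure are all decidable, by Lemma \ref{lem:exhaust} and Proposition \ref{prop:decide}. So $E$ and $F$ are computable.
\end{proof}

As in \cite{Pit92}, the quantifiers interpret second-order logic.

\begin{corollary}[Elimination of second-order quantifiers]\label{cor:second}
Suppose that every sort of $S$ has bounded novelty. Replace second-order quantifiers by Pitts quantifiers, from the inside out. This is a sound translation of second-order intuitionistic logic over $S$, with full comprehension, into first-order logic over $S$, and it fixes first-order formulas.
\end{corollary}

\begin{proof}
The introduction rule for $\forall P$ and the elimination rule for $\exists P$ follow from the definition of Pitts quantifiers. The other two rules follow by substitution from $\forall P\,\varphi\vdash_S\varphi\vdash_S\exists P\,\varphi$, once we know that the translation commutes with substitution.

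Let a prime denote substitution of a formula $\psi$ for a fresh symbol $R\ne P$. After renaming, $\psi$ contains neither $P$ nor $R$. Put $\theta=\forall\bar x\,(R(\bar x)\leftrightarrow\psi)$. From $(\forall P\,\varphi)'\vdash_S\varphi'$ we get $(\forall P\,\varphi)'\vdash_S\forall P\,(\varphi')$. Conversely, $\theta\wedge\forall P\,(\varphi')$ entails $\varphi$, hence $\forall P\,\varphi$, and substituting $\psi$ for $R$ gives the reverse entailment. The existential case follows in the same way from $\varphi'\vdash_S(\exists P\,\varphi)'$ and $\varphi\vdash_S\theta\to\exists P\,(\varphi')$. Substitution of variables is handled by taking $\theta$ to be an equation.
\end{proof}

\section{The characterization theorem}

\subsection{A test formula}

\begin{division}[Iterating a formula]\label{div:test}
Let $\alpha(\bar x)$ be a formula, and let $p$ and $r$ be fresh nullary symbols that do not occur in it. Put
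\[ \Phi(p)=\forall\bar x\,\big(\alpha\vee(\alpha\to p)\big),\qquad \chi=(\Phi(p)\to p)\to p,\qquad \delta_0=\bot,\qquad \delta_{j+1}=\Phi(\delta_j). \]
The operator $\Phi$ is monotone, so $\delta_j\vdash\delta_{j+1}$. By induction, $\Phi(p)\to p$ entails $\delta_j\to p$, so $\delta_j\vdash\chi$ for all $j$.

A node $w$ refutes $\delta_j$ if and only if there are a chain $w\le v_1\le v_1'\le\dots\le v_j\le v_j'$ and tuples $\bar a_i$ at $v_i$ such that $v_i$ refutes $\alpha(\bar a_i)$ and $v_i'$ forces it. We say that $\alpha$ \emph{stabilizes} over $S$ if there is $j$ such that $\delta_m\vdash_S\delta_j$ for all $m$.
\end{division}

\begin{lemma}[Quantifiers force stabilization]\label{lem:stab}
Suppose that one of the following holds.
\begin{enumerate}
\item There is a $p$-free sentence $\theta$ such that $\delta_m\vdash_S\theta\vdash_S\chi$ for all $m$.
\item There is a $p$-free sentence $\theta$ such that $(\chi\to r)\vdash_S\theta\vdash_S(\delta_m\to r)$ for all $m$.
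\end{enumerate}
Then $\alpha$ stabilizes over $S$. This applies if $\forall p\,\chi$ exists, or if $\exists p\,(\chi\to r)$ exists.
\end{lemma}

\begin{proof}
In an $\omega$-saturated model, interpret $p$ as the set of nodes that force some $\delta_j$. We claim that every node forces $\Phi(p)\to p$.

Let $w$ refute $p$. For each $j$, the node $w$ refutes $\delta_{j+1}$. So there are $w\le v\le v'$ and a tuple $\bar a$ at $v$ such that $v$ refutes $\alpha(\bar a)$, while $v'$ forces $\alpha(\bar a)$ and refutes $\delta_j$. The $\delta_j$ increase, so by saturation one choice of $(v,v',\bar a)$ works for all $j$. Then $v'$ refutes $p$, so $w$ refutes $\Phi(p)$. This proves the claim. Consequently, in this model, a node forces $\chi$ if and only if it forces some $\delta_j$.

Assume (1). If $\theta\nvdash_S\delta_j$ for all $j$, then \ref{div:compact} gives an $\omega$-saturated model of $S$ with a node that forces $\theta$ and refutes every $\delta_j$. With $p$ as above, this node refutes $\chi$, a contradiction. So $\delta_m\vdash_S\theta\vdash_S\delta_j$ for some $j$ and all $m$.

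Assume (2). If $(\delta_j\to r)\nvdash_S\theta$ for all $j$, there is an $\omega$-saturated model of $S$ with a node that forces every $\delta_j\to r$ and refutes $\theta$. With $p$ as above, this node forces $\chi\to r$, a contradiction. So $(\delta_j\to r)\vdash_S(\delta_m\to r)$ for some $j$ and all $m$. Substituting $\delta_j$ for $r$ gives $\delta_m\vdash_S\delta_j$.
\end{proof}

\begin{remark}[A comparison with the literature]
That an iteration which does not stabilize obstructs uniform interpolation is the idea of \cite{KM19}, and it underlies the counterexample of \cite{GZ95b}. The use of saturation is familiar from the theory of inductive definitions \cite{BM78}. In intuitionistic propositional logic this obstruction never arises, by Ruitenburg's theorem \cite{Rui84}.
\end{remark}

\begin{lemma}[Stabilization forces bounded novelty]\label{lem:unbounded}
Let $Q$ be a fresh unary predicate on a sort $U$. If $Q(x)$ stabilizes over $S$, then $U$ has bounded novelty.
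\end{lemma}

\begin{proof}
Suppose that $U$ does not have bounded novelty, and let $j\ge1$. Some model of $S$ contains a novel sequence $b_1,\dots,b_j$ of sort $U$, along a chain $w_1\le\dots\le w_j$. Unravel this model at $w_1$, and consider the nodes
\[ t_i=(w_1,w_1,\dots,w_{i-1},w_{i-1},w_i),\qquad t_i'=(w_1,w_1,\dots,w_i,w_i)\qquad(1\le i\le j). \]
These $2j$ nodes form a downward closed chain. Interpret $Q$ at $t_i$ as the set of images of $b_1,\dots,b_{i-1}$, and at $t_i'$ as the set of images of $b_1,\dots,b_i$. At every other node, let $Q$ be the whole sort. This interpretation is persistent, and we still have a model of $S$.

By novelty, $t_i$ refutes $Q(b_i)$, while $t_i'$ forces it. So the root refutes $\delta_j$. On the other hand, a refutation of $\delta_m$ requires $m$ distinct nodes at which some instance of $Q$ fails, and there are at most $2j$ such nodes. So the root forces $\delta_{2j+1}$. Thus $\delta_{2j+1}\nvdash_S\delta_j$ for every $j\ge1$, and $Q(x)$ does not stabilize.
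\end{proof}

\subsection{The main theorem}

For a sort $U$, let $\chi_U$ be the formula $\chi$ of \ref{div:test} for $\alpha=Q(x)$, where $Q$ is a fresh unary predicate on $U$.

\begin{theorem}[Characterization of uniform interpolation]\label{thm:main}
For any first-order intuitionistic theory $S$, the following are equivalent.
\begin{enumerate}
\item Every sort of $S$ has bounded novelty.
\item For every sort there is $n$ such that covering that sort by $n$ fresh subsingletons is a conservative extension of $S$.
\item The quantifier $\exists P\,\varphi$ exists over $S$, for every formula $\varphi$ and fresh symbol $P$.
\item The quantifier $\forall P\,\varphi$ exists over $S$, for every formula $\varphi$ and fresh symbol $P$.
\item The quantifier $\exists p\,(\chi_U\to r)$ exists over $S$, for every sort $U$.
\item The quantifier $\forall p\,\chi_U$ exists over $S$, for every sort $U$.
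\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{prop:cover}. Under (1), the finite set of sorts of any formula has bounded novelty, so (3) and (4) follow from Theorem \ref{thm:exist}. These contain (5) and (6), respectively. Each of (5) and (6) implies (1), by Lemmas \ref{lem:stab} and \ref{lem:unbounded}.
\end{proof}

\section{Adjoints of Heyting functors}\label{sec:pretop}

\subsection{Generic subobjects}

The sentences $\B_n$ can be interpreted for any object of a Heyting pretopos, so the main theorem has an intrinsic form.

\begin{corollary}\label{cor:generic}
For a small Heyting pretopos $\mathcal H$, the following are equivalent.
\begin{enumerate}
\item Every object of $\mathcal H$ satisfies $\B_n$ for some $n$.
\item Every inclusion $\mathcal H[\bar Q]\to\mathcal H[\bar Q,P]$ has left adjoints on subobjects.
\item Every inclusion $\mathcal H[\bar Q]\to\mathcal H[\bar Q,P]$ has right adjoints on subobjects.
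\end{enumerate}
\end{corollary}

\begin{proof}
Present $\mathcal H$ by a theory whose sorts are its objects. Under (1), the formulas of Theorem \ref{thm:exist} lie in the smaller signature. They give both adjoints at products of sorts, and Lemma \ref{lem:reduce} gives them everywhere. Conversely, the value of a right adjoint at $\chi_U$, or of a left adjoint at $\chi_U\to r$, is a sentence $\theta$ as in Lemma \ref{lem:stab}. Now apply Lemma \ref{lem:unbounded}.
\end{proof}

\subsection{Arbitrary Heyting functors}

Call a theory \emph{finitely presented} if it has finitely many sorts, symbols and axioms. A Heyting functor may interpret sorts by quotients and relations by arbitrary formulas, and its codomain may have additional sorts. The next theorem shows that all of this can be quantified away.

\begin{theorem}[Quantification along Heyting functors]\label{thm:functors}
Let $S$ and $S'$ be finitely presented theories whose sorts have bounded novelty. Then every Heyting functor $I\colon\HP(S)\to\HP(S')$ has left and right adjoints on subobjects.
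\end{theorem}

\begin{proof}
Let $U$ and $U'$ be the sums of the sorts of $S$ and of $S'$, and use the conventions of Section \ref{sec:novelty} for both. Choose $m$ such that $S'$ proves $\B_m$, and put $S''=S'+\Cov_m$. By Proposition \ref{prop:cover} and Lemma \ref{lem:reduce}, the functor $J\colon\HP(S')\to\HP(S'')$ reflects the order on subobjects. It therefore suffices to find adjoints for $JI$: those for $I$ are obtained by precomposing them with $J$.

In $\HP(S'')$, the predicates $C_i$ exhibit $U'$ as a quotient of a subobject of the numeral $m=1+\dots+1$. So a model of $S''$, in any Heyting pretopos, is determined up to unique isomorphism by the truth values of the finitely many sentences
\[ \exists\bar x\,\big(C_{i_1}(x_1)\wedge\dots\wedge C_{i_a}(x_a)\wedge R(\bar x)\big), \]
where $R$ is a symbol of $S'$ or an equality. Introduce nullary symbols $\bar q$ for these truth values. Quantifiers over $U'$ become finite conjunctions and disjunctions. Hence every sentence of $S''$ is equivalent to a propositional formula in $\bar q$. Moreover, one propositional formula $\sigma_0$ says that $\bar q$ describes a model of $S''$.

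Quotients of subobjects of numerals are closed under finite products, finite sums, subobjects and quotients. So every object of $\HP(S'')$ has this form. In particular, $JI(U)$ is the quotient of a partial equivalence relation $(e_{ab})_{a,b\le k}$ on a numeral $k$, chosen compatibly with the decomposition into sorts. Each symbol $R$ of $S$ is interpreted on it by a family $(e^R_{\bar a})$. All the $e_{ab}$ and $e^R_{\bar a}$ are propositional formulas in $\bar q$.

Add fresh unary predicates $G_1,\dots,G_k$ on the corresponding sorts of $S$. Let $\sigma$ be the conjunction of $\sigma_0$, of the statement that the $G_a$ are subsingletons covering $U$, and of the sentences
\[ \exists x\,\big(G_a(x)\wedge G_b(x)\big)\leftrightarrow e_{ab},\qquad\quad \forall\bar x\,\Big(\bigwedge_iG_{a_i}(x_i)\to\big(R(\bar x)\leftrightarrow e^R_{\bar a}\big)\Big). \]
A model of $S+\sigma$ consists of a model of $S''$, a model of $S$, and an isomorphism between the latter and the model obtained from the former through $JI$. Up to unique isomorphism, this is just a model of $S''$. So $JI$ is equivalent to the canonical functor $\HP(S)\to\HP(S+\sigma)$.

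At a product of sorts, this functor has the adjoints
\[ \varphi\longmapsto\exists\bar q\,\exists\bar G\,(\sigma\wedge\varphi),\qquad\qquad\varphi\longmapsto\forall\bar q\,\forall\bar G\,(\sigma\to\varphi), \]
by repeated use of Theorem \ref{thm:exist}. Lemma \ref{lem:reduce} finishes the proof.
\end{proof}

\begin{corollary}[Kernels are principal]\label{cor:kernel}
In the situation of Theorem \ref{thm:functors}, the sentences of $S$ that $I$ sends to $\top$ are the consequences of a single sentence.
\end{corollary}

\begin{proof}
Take the value of the left adjoint at $\top$.
\end{proof}

\subsection{Finite pretoposes}

\begin{proposition}[Bounded novelty for coherent theories]\label{prop:coherent}
Let $T$ be a coherent theory in a finite signature. Its sorts have bounded novelty if and only if the sizes of its set-based models have a finite bound and every endomorphism of such a model is invertible.
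\end{proposition}

\begin{proof}
Coherent formulas are evaluated at the current node. So the Kripke models of $T$ are exactly the diagrams of set-based models of $T$ indexed by preorders.

A model with $s$ distinct elements gives a novel sequence of length $s$ at a single node, so the bound on sizes is necessary. Let $e$ be a non-invertible endomorphism of a finite model $M$. It is not surjective, since otherwise it would be a permutation and some power of it would be the identity. Pick $b$ outside its image. In the chain $M\to M\to\cdots$ with all transitions equal to $e$, the copies of $b$ form novel sequences of every length.

Conversely, suppose that models have at most $s$ elements and that all endomorphisms are invertible. There are finitely many isomorphism classes of models, say $t$. If there are homomorphisms in both directions between two models, then both composites are invertible, and so are both homomorphisms. Hence a chain never returns to an isomorphism class after a non-invertible step, and it has fewer than $t$ such steps. Along a stretch of isomorphisms, a novel sequence has at most $s$ terms. So $T$ proves $\B_{st}$.
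\end{proof}

The finite pretoposes of \cite{Ye24} are dual to the finite Cauchy complete categories, which are their categories of models. Each is the classifying pretopos of the theory of flat functors on a finite category. This is a finitely presented coherent theory whose models have bounded size, and it remains so when finitely many fresh symbols are added.

\begin{theorem}[Quantifier elimination over a finite pretopos]\label{thm:finite}
Let $T$ be a coherent theory in a finite signature whose models have bounded finite size, and let $\mathcal C$ be its category of models.
\begin{enumerate}
\item If every idempotent of $\mathcal C$ is an identity, then all Pitts quantifiers exist over $T$ and over each of its extensions on the same sorts. Second-order quantifiers can then be eliminated as in Corollary \ref{cor:second}.
\item Otherwise, for a unary predicate $Q$ on a suitable sort and nullary symbols $p$ and $r$, the Heyting functor
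\[ \HP(T)[Q,r]\longrightarrow\HP(T)[Q,r,p] \]
has neither a left nor a right adjoint on the subobjects of $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every element of a finite monoid has an idempotent power. So all endomorphisms in $\mathcal C$ are invertible if and only if all idempotents are identities. In that case Proposition \ref{prop:coherent} gives bounded novelty, which is inherited by extensions, and Theorem \ref{thm:main} applies. Otherwise some sort $U$ does not have bounded novelty. By Lemmas \ref{lem:stab} and \ref{lem:unbounded}, there is no value for a right adjoint at $\chi_U$, nor for a left adjoint at $\chi_U\to r$.
\end{proof}

\begin{remark}
The functor in (2) goes between free Heyting pretoposes on finite pretoposes. By Lemma \ref{lem:stab}, its composite with the quotient by $\chi_U\to r$ has a kernel that is not principal. So Corollary \ref{cor:kernel} also fails if bounded novelty is weakened to bounded size.
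\end{remark}

\section{Examples}

\subsection{Theories with Pitts quantifiers}

\begin{example}[Named elements]
A theory with no sorts has bounded novelty, and Theorem \ref{thm:exist} is then Pitts' theorem. If $n$ constants cover the domain, then $\B_n$ holds. This case can also be reduced directly to propositional logic, by treating atomic sentences as propositional variables.
\end{example}

\begin{example}[Growing domains]
The theory of a set with decidable equality and at most $n$ elements proves $\B_n$, because its transitions are injective. Here elements may appear at different nodes, and they have no canonical names. The coherent theory of fields with at most $n$ elements is another example, since endomorphisms of finite fields are invertible.
\end{example}

\subsection{Theories without Pitts quantifiers}

\begin{example}[Sets with at most two elements]\label{ex:two}
Let $T_2$ have one sort, no symbols, and the axiom $\forall x\,\forall y\,\forall z\,(x=y\vee x=z\vee y=z)$. The set $\{0,1\}$ has a non-invertible endomorphism, so Theorem \ref{thm:finite}(2) applies.

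In this case the predicate $Q$ is not needed. Take $\alpha$ to be $x=y$, and consider a chain of $j+1$ copies of $\{0,1\}$ whose steps are constant maps. Its root refutes $\delta_j$ and forces $\delta_{j+1}$. By Lemma \ref{lem:stab}, the sentence
\[ \big(\forall x\,\forall y\,(x=y\vee(x=y\to p))\to p\big)\to p \]
has no weakest $p$-free premise over $T_2$.
\end{example}

\begin{example}[Bounding the identifications]
Keep $\alpha$ equal to $x=y$, and add the axiom $\delta_j$ to $T_2$. A chain now has fewer than $j$ non-injective steps, and a novel sequence has at most two terms along a stretch of injective steps. So $T_2+\delta_j$ proves $\B_{2j}$ and has all Pitts quantifiers. For $j\ge2$, every map between sets with at most two elements still occurs as a transition. Thus, for theories that are not coherent, the criterion cannot be read off from the structures and transitions that occur in their models.
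\end{example}

\begin{example}[Small algebraic structures]
Groups with at most two elements do not have Pitts quantifiers, because of the trivial endomorphism of $\mathbb Z/2$. Commutative rings with at most three elements do have them, since $0$, $\mathbb F_2$ and $\mathbb F_3$ have only identity endomorphisms. Commutative rings with at most four elements do not, because of the idempotent $(a,b)\mapsto(a,a)$ of $\mathbb F_2\times\mathbb F_2$.
\end{example}

\end{document}
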